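\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Traces and generating pairs of 2-bridge knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heusener and Weidmann found a sequence of generating pairs in every
hyperbolic 2-bridge knot group such that any two of them are Nielsen
inequivalent in the $1/n$-Dehn filling for all large $n$. We give a short
proof of their theorem by comparing traces. It has the following consequences:

\begin{enumerate}
\item The generating pairs of a hyperbolic 2-bridge knot group fall into
infinitely many Nielsen classes.
\item The number of Nielsen classes of generating pairs is unbounded among
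closed hyperbolic 3-manifold groups.
\end{enumerate}
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short proof of the main theorem of Heusener and Weidmann
\cite[Theorem~5.1]{HW}, which tells apart the Nielsen classes of certain
explicit generating pairs in Dehn fillings of hyperbolic 2-bridge knot
exteriors.

\smallskip The fundamental group of a closed hyperbolic 3-manifold has finitely
many Nielsen classes of generating tuples of each size. For pairs this goes
back to Delzant \cite{D}, and the general case is due to Kapovich and Weidmann
\cite{KW}. The theorem of Heusener and Weidmann, restated below as
Theorem~\ref{main}, has two consequences that mark the limits of this
finiteness.

\begin{thm}[\cite{HW}]\label{thma}
The generating pairs of the group of a hyperbolic $2$-bridge knot fall into
infinitely many Nielsen classes.
\end{thm}

\begin{thm}[\cite{HW}]\label{thmb}
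There are closed hyperbolic $3$-manifolds whose fundamental groups have
arbitrarily many Nielsen classes of generating pairs.
\end{thm}

The only earlier proof that we know of is the one in \cite{HW}. It writes
primitive elements of the free group of rank $2$ as positive words, and
approximates the axes of their images by piecewise geodesics passing through
tubes around the lifts of the core of the filling. This calls for the stability
of quasigeodesics, estimates on the tubes and on angles at their boundaries,
and the geometric convergence of the filled manifolds. A further geometric
argument then excludes certain conjugacies.

\smallskip We use the same pairs, but ask only how small the traces of both
entries can be made by Nielsen moves. Two elementary estimates answer this
question and replace all of the steps above. The one substantial result that
we quote is Thurston's Dehn filling theorem, on which \cite{HW} also rests, and
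we need algebraic convergence only.

\smallskip Both estimates have precedents. Following traces along Nielsen moves
is Rosenberger's method of trace minimization for Fuchsian groups, see
\cite[Section~3]{KMR}. The growth argument for complex traces in
Proposition~\ref{gap} is Bowditch's \cite{B}, and that proposition is a variant
of his connectedness theorem for Markoff maps, as extended by Tan, Wong and
Zhang \cite[Theorem~3.1(2)]{TWZ}. Lemma~\ref{uniform} is an analogue for traces
of \cite[Proposition~4.2(2)]{HW}. From there we take the idea of controlling
high powers of the meridian by the real part of its complex length.

\smallskip The first section contains a lower bound for traces in a Nielsen
class. In the second we show that the hypothesis of this bound survives Dehn
filling, and in the third we deduce the main theorem.

\section{Nielsen equivalence and traces}

Two pairs of elements of a group are \emph{Nielsen equivalent}, written
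$(x,y)\sim(x',y')$, if a finite sequence of the moves
\begin{equation}\label{moves}
(x,y)\mapsto(y,x),\qquad (x,y)\mapsto(x^{-1},y),\qquad (x,y)\mapsto(x,yx)
\end{equation}
leads from one to the other. The other elementary Nielsen moves, including the
inverse of the third one, are compositions of these. We have
$(x,y)\sim(x,yx^k)$ for all $k\in\mathbb Z$, and homomorphisms take equivalent
pairs to equivalent pairs.

\smallskip For $x,y\in SL(2,\mathbb C)$ put $T(x,y)=(\tr x,\tr y,\tr xy)$. The
identity
\begin{equation}\label{trace}
\tr(AB)+\tr(AB^{-1})=\tr A\cdot\tr B,\qquad A,B\in SL(2,\mathbb C),
\end{equation}
shows that the moves \eqref{moves} take $T(x,y)=(p,q,r)$ to
\[
(q,p,r),\qquad (p,q,pq-r),\qquad (p,r,pr-q)
\]
respectively. To \emph{flip} an entry $r$ of a triple is to replace it by
$pq-r$, where $p$ and $q$ are the other two entries. Thus Nielsen moves act on
triples by flips and permutations. The three flips are involutions, and
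conjugating a flip by a permutation gives a flip. Hence if $(x,y)\sim(x',y')$
then $T(x',y')$ is obtained from $T(x,y)$ by a sequence of flips in which no
position is flipped twice in a row, followed by a permutation.

\smallskip For an element of $PSL(2,\mathbb C)$ the modulus of the trace is
well defined.

\begin{prop}\label{gap}
Let $R\ge 2$ and let $x,y\in PSL(2,\mathbb C)$ satisfy
\[
|\tr x|\le R\le|\tr(yx^k)|\qquad\text{for all }k\in\mathbb Z.
\]
If $(x,y)\sim(x',y')$ then $|\tr x'|\ge R$ or $|\tr y'|\ge R$.
\end{prop}

\begin{proof}
Lift $x$ and $y$ to $SL(2,\mathbb C)$ and perform the moves on the lifts. Take
a sequence of flips as above. It suffices to show that every triple along the
way has at least two entries of modulus $\ge R$.

Put $t_k=\tr(yx^k)$. The initial triple is $(\tr x,t_0,t_1)$, and
$t_{k-1}+t_{k+1}=t_k\tr x$ by \eqref{trace}. So until the first position is
flipped all triples have the form $(\tr x,t_k,t_{k\pm1})$, and the claim holds
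for them.

Call a flip of an entry $r$ \emph{ascending} if the other entries $p,q$ satisfy
\[
|p|,|q|\ge R\qquad\text{and}\qquad |r|\le\max(|p|,|q|).
\]
In that case
\[
|pq-r|\ge (R-1)\max(|p|,|q|)\ge\max(|p|,|q|).
\]
So after an ascending flip all three entries have modulus $\ge R$, and the new
entry has maximal modulus. The next flip keeps this entry and is therefore
ascending too. The earliest flip of the first position is ascending because
$|\tr x|\le R$. Hence the claim holds for all remaining triples.
\end{proof}

\section{Traces in Dehn fillings of hyperbolic knot complements}\label{filling}

Let $M$ be the exterior of a hyperbolic knot, with commuting meridian and
longitude $m,l\in\pi_1(M)$. We normalize the holonomy
$\rho\colon\pi_1(M)\to PSL(2,\mathbb C)$ of the complete structure so that
\[
\rho(m)=\pm\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\rho(l)=\pm\begin{pmatrix}1&\tau\\0&1\end{pmatrix},\qquad \Im\tau\neq0.
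\]
Write $M_n$ for the $1/n$-Dehn filling of $M$, so that $\pi_1(M_n)$ is the
quotient of $\pi_1(M)$ by the relation $ml^n=1$. We use the Dehn filling
theorem in the following standard form, see \cite[Chapter~5]{Th} and
\cite[Appendix~B.1]{BP}.

\begin{thm}[Thurston]\label{thurston}
For all large $n$ the closed manifold $M_n$ is hyperbolic, and there are
representations $\rho_n\colon\pi_1(M)\to PSL(2,\mathbb C)$ factoring through
$\pi_1(M_n)$ with the following properties.
\begin{enumerate}
\item $\rho_n(h)\to\rho(h)$ as $n\to\infty$, for every $h\in\pi_1(M)$.
\item $\rho_n(m)$ and $\rho_n(l)$ have traces $\pm2\cosh(u_n/2)$ and
$\pm2\cosh(v_n/2)$, where the complex lengths $u_n,v_n\neq0$ satisfy
\[
u_n+nv_n=2\pi i,\qquad u_n\to0,\qquad v_n/u_n\to\tau.
\]
\end{enumerate}
\end{thm}

By (1), finitely many strict inequalities for traces pass from $\rho$ to
$\rho_n$ when $n$ is large. To apply Proposition~\ref{gap} we need this for an
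infinite family of inequalities.

\begin{lem}\label{uniform}
Let $h\in\pi_1(M)$ and $R>0$. Suppose that $\rho(h)$ does not fix $\infty$ and
that $|\tr\rho(hm^k)|>R$ for all $k\in\mathbb Z$. Then there is an $n_1$ such
that $|\tr\rho_n(hm^k)|>R$ for all $n\ge n_1$ and all $k\in\mathbb Z$.
\end{lem}

\begin{proof}
Put $\theta_n=u_n/2$. Since $nu_n=(2\pi i-u_n)\,u_n/v_n\to2\pi i/\tau$, we have
\begin{equation}\label{angle}
\frac{|\Re\theta_n|}{|\sinh\theta_n|}\longrightarrow\frac{|\Im\tau|}{|\tau|}>0.
\end{equation}
Choose lifts $X_n,Y_n\in SL(2,\mathbb C)$ of $\rho_n(m),\rho_n(h)$ with
\[
X_n\to\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
Y_n\to\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
By assumption $c\neq0$. For large $n$ the matrix $X_n$ has the distinct
eigenvalues $e^{\pm\theta_n}$. For both $\theta=\theta_n$ and
$\theta=-\theta_n$ we then have
\[
X_n^k=e^{k\theta}I+\frac{\sinh k\theta}{\sinh\theta}\,(X_n-e^{\theta}I),
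\]
as the two sides agree on the eigenvectors of $X_n$. Given $k$, choose the sign
so that $|e^{k\theta}|\le1$. Multiplying by $Y_n$, taking traces and using
$|\sinh z|\ge\sinh|\Re z|\ge|\Re z|$, we obtain
\[
|\tr(Y_nX_n^k)|\ge|k|\,\frac{|\Re\theta_n|}{|\sinh\theta_n|}\,
\bigl|\tr(Y_nX_n)-e^{\pm\theta_n}\tr Y_n\bigr|-|\tr Y_n|.
\]
For either sign $\tr(Y_nX_n)-e^{\pm\theta_n}\tr Y_n$ tends to $c\neq0$. By
\eqref{angle} there are therefore $\delta,C>0$ and $n'$ such that
\[
|\tr\rho_n(hm^k)|\ge\delta|k|-C\qquad
\text{for all }n\ge n'\text{ and all }k\in\mathbb Z.
\]
This settles all $k$ with $|k|>(R+C)/\delta$. The finitely many other values of
$k$ are covered by Theorem~\ref{thurston}(1).
\end{proof}

\section{Nielsen classes in 2-bridge knot groups and their fillings}

We keep the notation of Section~\ref{filling} and now assume that the knot is a
hyperbolic 2-bridge knot. Its group is generated by $m$ and a conjugate
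$gmg^{-1}$, and we fix any such $g$. As $l$ commutes with $m$, the element
$gl^N$ also conjugates $m$ to $gmg^{-1}$. Hence each of the pairs
\[
P^N=(m,gl^N),\qquad N\in\mathbb Z,
\]
generates $\pi_1(M)$, and its image $P^N_n$ generates $\pi_1(M_n)$. These are
the pairs of Heusener and Weidmann. As they point out, the commutator of $P^N$
does not depend on $N$, so that Nielsen's commutator test gives no information.

\begin{thm}[{\cite[Theorem~5.1]{HW}}]\label{main}
There is an $N_0\in\mathbb N$ with the following property. If $N,N'\ge N_0$ are
distinct, then for all sufficiently large $n$ the generating pairs $P^N_n$ and
$P^{N'}_n$ of $\pi_1(M_n)$ lie in different Nielsen classes.
\end{thm}

The two theorems of the introduction follow. Given $s\in\mathbb N$, for large
$n$ the manifold $M_n$ is hyperbolic and the pairs
$P_n^{N_0},\ldots,P_n^{N_0+s}$ are pairwise inequivalent, which gives
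Theorem~\ref{thmb}. An equivalence between $P^N$ and $P^{N'}$ would descend to
every $\pi_1(M_n)$. So the pairs $P^N$ with $N\ge N_0$ are pairwise
inequivalent, which gives Theorem~\ref{thma}.

\smallskip The pairs will be distinguished by the numbers
\[
\mu_N=\inf_{k\in\mathbb Z}|\tr\rho(gl^Nm^k)|.
\]
Note that $\rho(g)$ does not fix $\infty$, since otherwise the whole lattice
$\rho(\pi_1(M))=\langle\rho(m),\rho(g)\rangle$ would. Consequently no
$\rho(gl^N)$ fixes $\infty$.

\begin{lem}\label{increase}
There is an $N_0\in\mathbb N$ such that $2<\mu_N<\mu_{N+1}$ for all $N\ge N_0$.
\end{lem}

\begin{proof}
Write $\rho(g)=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$,
where $c\neq0$, and put $w=(a+d)/c$. Then
\[
|\tr\rho(gl^Nm^k)|=|c|\cdot|w+N\tau+k|.
\]
The imaginary part $s_N=\Im w+N\Im\tau$ of $w+N\tau+k$ does not depend on $k$,
and for some $k$ the real part has modulus at most $1/2$. Hence
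\[
s_N^2\le\mu_N^2/|c|^2\le s_N^2+\tfrac14 .
\]
As $\Im\tau\neq0$ we have $s_{N+1}^2-s_N^2\to\infty$ for $N\to\infty$. Thus
$\mu_{N+1}^2-\mu_N^2\to\infty$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $N_0$ from Lemma~\ref{increase} and let $N_0\le N<N'$. Choose $R$ with
$2<\mu_N<R<\mu_{N'}$, and $j\in\mathbb Z$ with $|\tr\rho(gl^Nm^j)|<R$. For all
large $n$, Theorem~\ref{thurston}(1) gives
\begin{equation}\label{small}
|\tr\rho_n(m)|<R\qquad\text{and}\qquad|\tr\rho_n(gl^Nm^j)|<R,
\end{equation}
while Lemma~\ref{uniform} with $h=gl^{N'}$ gives
\[
|\tr\rho_n(gl^{N'}m^k)|>R\qquad\text{for all }k\in\mathbb Z.
\]
Proposition~\ref{gap} therefore applies to $\rho_n(P^{N'})$, and every pair in
its Nielsen class has an entry whose trace has modulus at least $R$. On the
other hand $\rho_n(P^N)$ is equivalent to $(\rho_n(m),\rho_n(gl^Nm^j))$, which
by \eqref{small} has no such entry. Thus $\rho_n(P^N)\not\sim\rho_n(P^{N'})$.
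Since $\rho_n$ factors through $\pi_1(M_n)$, we conclude that
$P_n^N\not\sim P_n^{N'}$.
\end{proof}

\end{document}
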